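\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The Ramanujan period function and lattice points]{The Hecke property of the Ramanujan period function by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67, 11F25; Secondary 11M35}
\keywords{Ramanujan period function, Hecke eigenform, lattice points, Lost Notebook}

\begin{abstract}
Choie and Kumar proved that a function $\mathcal{F}_1(x)$ arising from page 220 of Ramanujan's Lost Notebook is an eigenfunction of the Hecke operators on periods. Their proof takes the Mellin transform of a cotangent identity of Radchenko and Zagier. We give a short, self-contained proof that uses neither the identity nor the transform. The function $-\mathcal{F}_1(x)$ is a regularized sum over the lattice points of a quadrant, and the Hecke relation holds at each lattice point separately. There it reduces to counting the solutions of a linear congruence.
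\end{abstract}

\maketitle

\section{Introduction and Motivation}

Let $\psi=\Gamma'/\Gamma$ and let $\gamma$ denote Euler's constant. The \emph{Ramanujan period function} is
\begin{align}\label{def F}
\mathcal{F}_1(x):=\sum_{p=1}^\infty\left\{\psi(px)+\frac{1}{2px}-\log(px)\right\}-\frac12\left(\gamma-\log\frac{2\pi}{x}\right).
\end{align}
An entry on page 220 of the Lost Notebook \cite{rlnb}, proved by Berndt and Dixit \cite{BD}, contains the symmetry $\mathcal{F}_1(x)=x^{-1}\mathcal{F}_1(1/x)$. The name is due to Choie and Kumar \cite{ck}, who placed $\mathcal{F}_1$ in the theory of period functions of Lewis and Zagier \cite{lz} and proved \cite[Theorem 3.1]{ck} that
\begin{align*}
(\mathcal{F}_1|_1\widetilde{T}_n)(x)=\sqrt{n}\,d(n)\mathcal{F}_1(x)\qquad(x>0).
\end{align*}
Here $d(n)$ is the number of divisors of $n$, and $\widetilde{T}_n$ is any representative of the $n$-th Hecke operator on periods whose matrices have non-negative entries. The purpose of this note is to give a simpler proof of this theorem.

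The proof in \cite{ck} rests on a Hecke relation for
$\mathscr{C}(x,y)=\cot(\pi x)\cot(\pi y)+1$, due to Radchenko and Zagier \cite[Theorem 1]{raza}. That relation is obtained by computing the polar parts of a sum of cotangent products in two complex variables, checking that the double and the simple poles cancel, applying Liouville's theorem in each variable, and finding the resulting constant by a limit at infinity. To pass from $\mathscr{C}$ to $\mathcal{F}_1$, one then takes a Mellin transform, continues it analytically, and compares it with an integral representation of the series in \eqref{def F}. Banerjee and Mandal have since applied the cotangent method to the function $1-x^{-2s}$ \cite{bm1}, and have extended the theorem to higher order analogues of $\mathcal{F}_1$ \cite{bm2}.

Of these steps we keep only the analytic continuation, in the form of the Euler--Maclaurin formula (Lemma \ref{value}). The others are replaced by a finite identity between signs (Lemma \ref{count}). Both lemmas are proved in full. We use no functional equation of $\mathcal{F}_1$, no Eisenstein series, and no particular choice of $\widetilde{T}_n$.

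The underlying principle is that of Choie and Zagier \cite{cz}, which M\"uhlenbruch \cite{muh} used for Maass cusp forms: if $f$ is invariant under the translation $T$, then the action of $\widetilde{T}_n$ on $f|(1-S)$ can be read off from the action of the classical Hecke operator on $f$. Our observation is that it suffices to apply this principle to the function $f(p,q)=\sgn p$ on $\mathbb{Z}^2$. Further connections with earlier work are described in Remark \ref{credit}.

Section \ref{hecke} states the theorem, Section \ref{lattice} states the two lemmas, and Section \ref{proofs} contains the proofs.

\section{Hecke Eigenform}\label{hecke}

For $n\in\mathbb{N}$, write $\mathcal{M}_n$ for the set of integer $2\times2$ matrices of determinant $n$, taken modulo $\pm I$, and put $\mathcal{R}_n=\mathbb{Q}[\mathcal{M}_n]$. The entries of a matrix $M$ are always denoted by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Set
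\begin{align*}
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\mathcal{D}_n=\left\{\begin{pmatrix}a&b\\0&d\end{pmatrix}:\ ad=n,\ 0\leq b<d\right\},
\end{align*}
and let $T_n^\infty\in\mathcal{R}_n$ be the sum of the matrices in $\mathcal{D}_n$. As in \cite{cz,raza,ck}, an element $\widetilde{T}_n\in\mathcal{R}_n$ is said to \emph{represent the $n$-th Hecke operator on periods} if
\begin{align}\label{relation}
(1-S)\widetilde{T}_n=T_n^\infty(1-S)+(1-T)Y\qquad\text{for some }Y\in\mathcal{R}_n.
\end{align}
A matrix $M$ with non-negative entries and positive determinant acts on functions of $x>0$ by
\begin{align*}
(F|_kM)(x)=\frac{(\det M)^{k/2}}{(cx+d)^k}F\left(\frac{ax+b}{cx+d}\right),
\end{align*}
and this action is extended linearly.

\begin{theorem}[Choie--Kumar]\label{main}
Suppose that $\widetilde{T}_n=\sum_Mv_MM$ satisfies \eqref{relation} and that every $M$ occurring in it has non-negative entries. Then, for all $x>0$,
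\begin{align*}
(\mathcal{F}_1|_1\widetilde{T}_n)(x)=\sqrt{n}\,d(n)\mathcal{F}_1(x).
\end{align*}
\end{theorem}

One admissible choice of $\widetilde{T}_n$ is the sum $\widehat{T}_n$ of all matrices of determinant $n$ with $0\leq c<a$ and $0\leq b<d$; see \cite{muh} or \cite[Proposition 3]{raza}, and compare Merel \cite{merel}. For example,
\begin{align}\label{T2}
\widehat{T}_2=\begin{pmatrix}2&0\\0&1\end{pmatrix}+\begin{pmatrix}1&0\\0&2\end{pmatrix}+\begin{pmatrix}1&1\\0&2\end{pmatrix}+\begin{pmatrix}2&0\\1&1\end{pmatrix}
\end{align}
gives the five-term relation
\begin{align*}
\mathcal{F}_1(2x)+\frac12\mathcal{F}_1\left(\frac x2\right)+\frac12\mathcal{F}_1\left(\frac{x+1}{2}\right)+\frac1{x+1}\mathcal{F}_1\left(\frac{2x}{x+1}\right)=2\mathcal{F}_1(x).
\end{align*}

\section{As a sum over lattice points}\label{lattice}

\subsection{The Hecke relation at one lattice point}
We write elements of $\mathbb{Q}^2$ as row vectors $u=(p,q)$. With the convention $\sgn0=0$, define
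\begin{align*}
w(p,q):=\begin{cases}\frac12(\sgn p+\sgn q),&(p,q)\in\mathbb{Z}^2,\\0,&(p,q)\notin\mathbb{Z}^2.\end{cases}
\end{align*}

\begin{lemma}\label{count}
Let $\widetilde{T}_n=\sum_Mv_MM$ be as in Theorem \ref{main}. For every $u\in\mathbb{Z}^2$,
\begin{align}\label{count eqn}
\sum_Mv_M\,w(uM^{-1})=\sum_{\ell\mid n}\ell\,w(u/\ell).
\end{align}
\end{lemma}

The example \eqref{T2} shows what this means. The rows of its first two matrices generate the lattices $\{p\text{ even}\}$ and $\{q\text{ even}\}$, and each pair of rows spans the whole first quadrant. The rows of each of the last two generate $\{p+q\text{ even}\}$, and they span the two halves of the quadrant, which share the diagonal with weight $\frac12$ each. A point of $\mathbb{Z}^2$ lies in all three lattices if it lies in $2\mathbb{Z}^2$, and in exactly one otherwise. Its total weight is therefore $w(u)+2w(u/2)$.

\subsection{The period function of Lewis--Zagier}
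For $x>0$ and $\mathrm{Re}(s)>2$, put
\begin{align}\label{def Z}
Z(s,x):=\sum_{\substack{(p,q)\in\mathbb{Z}^2\\px+q>0}}\frac{w(p,q)}{(px+q)^s}.
\end{align}
In the range of summation, $w$ equals $1$ on the open first quadrant, $\frac12$ on the two positive half-axes, and $0$ elsewhere. So the series converges absolutely, and $Z(2s,x)$ is the function $\psi_s^+(x)$ of \cite[p.~228, Example 2]{lz}.

\begin{lemma}\label{value}
For each $x>0$, the function $Z(s,x)$ extends holomorphically to the region $\mathrm{Re}(s)>0$, $s\neq2$, and $Z(1,x)=-\mathcal{F}_1(x)$.
\end{lemma}

\begin{remark}\label{credit}
Lemma \ref{value} is known \cite[Proposition 6.1]{ck}, and the proof given below is the standard one. As for Lemma \ref{count}, summing geometric series gives
\begin{align*}
\sum_{px+qy>0}w(p,q)e^{-2\pi(px+qy)}=-\tfrac14\,\mathscr{C}(ix,iy)\qquad(x,y>0).
\end{align*}
Thus \eqref{count eqn} is the coefficientwise form of the Radchenko--Zagier identity for non-negative matrices, and what is new is its direct proof. Our function $\sgn p$ is formally the Fourier transform, up to a constant, of the function $\cot(\pi x)\mathbf{1}_{\mathbb{Z}}(y)$ with which they record simple poles. Deducing relations between zeta functions from relations between cones is the idea of Shintani's method; see \cite{cdg} for its cohomological form. None of these results is used below.
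\end{remark}

\section{Proofs}\label{proofs}

\subsection{The Hecke relation at one lattice point}

\begin{proof}[Proof of Lemma \ref{count}]
Let $f(p,q)=\sgn p$ on $\mathbb{Z}^2$, and let $f=0$ on the rest of $\mathbb{Q}^2$. Since $(p,q)T^{-1}=(p,q-p)$ and $(p,q)S^{-1}=(-q,p)$, we have
\begin{align}\label{f ST}
f(uT^{-1})=f(u),\qquad f(u)-f(uS^{-1})=2w(u)\qquad(u\in\mathbb{Q}^2).
\end{align}
We claim that
\begin{align}\label{f hecke}
\sum_{D\in\mathcal{D}_n}f(uD^{-1})=\sum_{\ell\mid n}\ell\,f(u/\ell)\qquad(u\in\mathbb{Z}^2).
\end{align}
Indeed, let $u=(p,q)$, $m=\gcd(n,p)$ and $D=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$. The vector $uD^{-1}=\bigl(p/a,\,(q-bp/a)/d\bigr)$ is integral exactly when
\begin{align*}
a\mid m\qquad\text{and}\qquad(p/a)\,b\equiv q\pmod d.
\end{align*}
Put $\ell=\gcd(p/a,d)=m/a$. The congruence has $\ell$ solutions $b$ modulo $d$ if $\ell\mid q$, and none otherwise. As $a$ runs through the divisors of $m$, so does $\ell$. Hence both sides of \eqref{f hecke} equal $\sgn(p)\sum_{\ell\mid\gcd(n,p,q)}\ell$.

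Now fix $u\in\mathbb{Z}^2$ and set
\begin{align*}
h(M):=\sgn(c+d)\,f(uM^{-1}).
\end{align*}
Both factors are odd in $M$, so $h$ is well defined on $\mathcal{M}_n$. We extend it linearly to $\mathcal{R}_n$ and evaluate it on the three terms of \eqref{relation}.

First, $TM$ and $M$ have the same bottom row, so $h(TM)=h(M)$ for every $M\in\mathcal{M}_n$ by \eqref{f ST}. Therefore $h\bigl((1-T)Y\bigr)=0$.

Next, let $M$ have non-negative entries. The bottom rows $(c,d)$ of $M$ and $(a,b)$ of $SM$ both have positive sum, so \eqref{f ST} gives
\begin{align*}
h\bigl((1-S)\widetilde{T}_n\bigr)=\sum_Mv_M\left\{f(uM^{-1})-f(uM^{-1}S^{-1})\right\}=2\sum_Mv_M\,w(uM^{-1}).
\end{align*}

Finally, for $D\in\mathcal{D}_n$ the bottom rows $(0,d)$ of $D$ and $(d,0)$ of $DS$ also have positive sum. Applying \eqref{f hecke} to $u$ and to $uS^{-1}$, and then \eqref{f ST}, we get
\begin{align*}
h\bigl(T_n^\infty(1-S)\bigr)=\sum_{D\in\mathcal{D}_n}\left\{f(uD^{-1})-f(uS^{-1}D^{-1})\right\}=2\sum_{\ell\mid n}\ell\,w(u/\ell).
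\end{align*}
Thus \eqref{relation} implies \eqref{count eqn}.
\end{proof}

\subsection{The period function of Lewis--Zagier}
Let $\zeta(s,y)=\sum_{q\geq0}(q+y)^{-s}$, $y>0$, be the Hurwitz zeta function. We use the classical expansions at $s=1$ \cite[\S13.21]{ww}
\begin{align}\label{classical}
\begin{split}
\zeta(s,y)&=\frac1{s-1}-\psi(y)+\mathcal{O}(s-1),\\
\frac{\zeta(s-1)}{s-1}&=-\frac{1}{2(s-1)}-\frac12\log(2\pi)+\mathcal{O}(s-1),
\end{split}
\end{align}
together with $\zeta(s)=\zeta(s,1)$ and $\psi(1)=-\gamma$.

\begin{proof}[Proof of Lemma \ref{value}]
Write $\{t\}$ for the fractional part of $t$. For $\mathrm{Re}(s)>1$, two integrations by parts on each interval $[q,q+1]$ give the Euler--Maclaurin formula
\begin{align*}
r(s,y):=\zeta(s,y)-\frac1{2y^s}-\frac{y^{1-s}}{s-1}=\frac{s(s+1)}2\int_0^\infty\frac{\{t\}(1-\{t\})}{(t+y)^{s+2}}\,dt.
\end{align*}
Hence $r(s,y)$ is holomorphic for $\mathrm{Re}(s)>0$, and there $|r(s,y)|\leq|s(s+1)|\,y^{-\mathrm{Re}(s)-1}$. Summing over $q$ first in \eqref{def Z}, we find that
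\begin{align*}
Z(s,x)&=\frac{\zeta(s)}2+\sum_{p=1}^\infty\left(\zeta(s,px)-\frac1{2(px)^s}\right)\\
&=\left(\frac{\zeta(s)}2+x^{1-s}\frac{\zeta(s-1)}{s-1}\right)+\sum_{p=1}^\infty r(s,px).
\end{align*}
The last series converges locally uniformly for $\mathrm{Re}(s)>0$. By \eqref{classical}, the two poles at $s=1$ in the bracket preceding it cancel, and the bracket takes the value $\frac12(\gamma-\log(2\pi/x))$ there. This gives the continuation. Also by \eqref{classical},
\begin{align*}
r(1,y)=-\psi(y)-\frac1{2y}+\log y.
\end{align*}
Comparison with \eqref{def F} shows that $Z(1,x)=-\mathcal{F}_1(x)$.
\end{proof}

\subsection{Hecke Eigenform}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathrm{Re}(s)>2$, and let $M$ be an integer matrix with non-negative entries and positive determinant. The weight $w(uM^{-1})$ vanishes unless $u=(p,q)=(p',q')M$ with $(p',q')\in\mathbb{Z}^2$, and then $px+q=p'(ax+b)+q'(cx+d)$. Hence
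\begin{align*}
\sum_{\substack{u=(p,q)\in\mathbb{Z}^2\\px+q>0}}\frac{w(uM^{-1})}{(px+q)^s}=\frac1{(cx+d)^s}\,Z\left(s,\frac{ax+b}{cx+d}\right).
\end{align*}
For $M=\ell I$ the right-hand side is $\ell^{-s}Z(s,x)$. So multiplying \eqref{count eqn} by $(px+q)^{-s}$ and summing over $px+q>0$ yields
\begin{align}\label{all s}
\sum_M\frac{v_M}{(cx+d)^s}\,Z\left(s,\frac{ax+b}{cx+d}\right)=\Bigl(\sum_{\ell\mid n}\ell^{1-s}\Bigr)Z(s,x).
\end{align}
Both sums are finite, so by Lemma \ref{value} the identity continues to $s=1$, where it reads
\begin{align*}
\sum_M\frac{v_M}{cx+d}\,\mathcal{F}_1\left(\frac{ax+b}{cx+d}\right)=d(n)\mathcal{F}_1(x).
\end{align*}
Multiplication by $\sqrt n$ gives the theorem.
\end{proof}

\begin{remark}
Replacing $s$ by $2s$ in \eqref{all s} and multiplying by $n^s$ gives
$\psi_s^+|_{2s}\widetilde{T}_n=n^s\sigma_{1-2s}(n)\psi_s^+$, where $\sigma_z(n)=\sum_{\ell\mid n}\ell^z$. This holds for $\mathrm{Re}(s)>1$, and hence for the analytic continuation in $s$. The argument therefore also proves the more general result \cite[Theorem 6.2]{ck}.
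\end{remark}

\begin{thebibliography}{00}

\bibitem{bm1}
S.~Banerjee and R.~Mandal, \emph{Hecke-type action on higher order Herglotz-Zagier function}, arXiv:2608.18528 (2026).

\bibitem{bm2}
S.~Banerjee and R.~Mandal, \emph{Laurent coefficients of Zagier-type zeta function \`a la Ishibashi and arithmetic aspects of extended Ramanujan period function}, arXiv:2609.15052 (2026).

\bibitem{BD}
B.~C.~Berndt and A.~Dixit, \emph{A transformation formula involving the Gamma and Riemann zeta functions in Ramanujan's Lost Notebook}, in: The Legacy of Alladi Ramakrishnan in the Mathematical Sciences, Springer, New York, 2010, 199--210.

\bibitem{cdg}
P.~Charollois, S.~Dasgupta and M.~Greenberg, \emph{Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method}, Comment. Math. Helv. \textbf{90} (2015), 435--477.

\bibitem{ck}
Y.~Choie and R.~Kumar, \emph{Period function of Maass forms from Ramanujan's Lost Notebook}, arXiv:2504.17284 (2025).

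\bibitem{cz}
Y.~Choie and D.~Zagier, \emph{Rational period functions for $\mathrm{PSL}(2,\mathbb{Z})$}, Contemp. Math. \textbf{143}, Amer. Math. Soc., Providence, 1993, 89--108.

\bibitem{lz}
J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001), 191--258.

\bibitem{merel}
L.~Merel, \emph{Universal Fourier expansions of modular forms}, in: On Artin's Conjecture for Odd 2-dimensional Representations, Lecture Notes in Math. \textbf{1585}, Springer, Berlin, 1994, 59--94.

\bibitem{muh}
T.~M\"uhlenbruch, \emph{Hecke operators on period functions for the full modular group}, arXiv:math/0407081 (2004).

\bibitem{raza}
D.~Radchenko and D.~Zagier, \emph{Arithmetic properties of the Herglotz function}, J. reine angew. Math. \textbf{797} (2023), 229--253.

\bibitem{rlnb}
S.~Ramanujan, \emph{The Lost Notebook and Other Unpublished Papers}, Narosa, New Delhi, 1988.

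\bibitem{ww}
E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, Cambridge, 1927.

\end{thebibliography}
\end{document}
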